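\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title[S-duality of type $D_N$]{An S-duality identity for elliptic hypergeometric integrals of type $D_N$ and its extensions to orthosymplectic quivers}
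\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{33D67, 33D70, 33E30, 81T60}


\begin{abstract}
\noindent
S-duality predicts that the superconformal indices of the class $\mathcal S$ theories form a two-dimensional topological field theory. In type $D_N$, Lemos, Peelaers and Rastelli proposed explicit formulas for the slice $p=0$. We prove the three-parameter form of their formulas, as identities of formal series, for linear orthosymplectic quivers of every rank and with arbitrary tails. We also show that the resulting symmetric and associative three-point function satisfies the duality predicted by Tachikawa in 2009. As an application we obtain a triality transformation for a ten-dimensional elliptic hypergeometric integral.

\noindent
\textbf{Keywords:} elliptic hypergeometric integral; constant term; Macdonald polynomial; superconformal index; S-duality.
\end{abstract}
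\maketitle

\section{Introduction}\label{s-intr}

In 2009, Gadde, Pomoni, Rastelli and Razamat \cite{GPRR} predicted that the integral
\begin{equation}\label{e-A1}
\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(t)}\oint
\frac{\Gamma(sx_1^{\pm}x_2^{\pm}z^{\pm})\,\Gamma(sx_3^{\pm}x_4^{\pm}z^{\pm})}
{\Gamma(tz^{\pm2})\,\Gamma(z^{\pm2})}\,\frac{\dd z}{2\pi\mathrm{i}z},
\qquad t=s^2,
\end{equation}
is symmetric in $x_1,x_2,x_3,x_4$, and van de Bult \cite{vdB} proved it. Here $(z;q)_\infty=\prod_{j\geq0}(1-zq^j)$,
\[
\Gamma(z)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz}
\]
is the elliptic gamma function, and a product is taken over all choices of the signs.

The integral \eqref{e-A1} is the superconformal index of a class $\mathcal S$ theory \cite{Gaiotto} of type $A_1$. Such a theory is attached to a simply laced root system and a punctured surface. S-duality asserts that its index does not depend on the way the surface is cut into three-punctured spheres. In type $A$, Gadde, Rastelli, Razamat and Yan \cite{GRRY} expressed the index at $p=0$ through Macdonald polynomials. For general $p$, Gaiotto, Rastelli and Razamat \cite{GRR} replaced these polynomials by eigenfunctions of elliptic difference operators. The commutativity of the integral operators that arise in type $A$ was proved by Rains and Rosengren \cite{RR}.

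Also in 2009, Tachikawa \cite{Tach} predicted the S-dualities of type $D_N$, where the gauge groups are alternately orthogonal and symplectic. Lemos, Peelaers and Rastelli \cite{LPR} later derived formulas for the corresponding indices at $p=0$ by physical arguments. Other index identities for orthogonal groups have been proved recently \cite{HRW,KY}. To our knowledge, however, the type $D_N$ problem for general $p$ has remained open: one has to show that the prescription of \cite{GRR} defines an index which agrees with the quiver integrals and satisfies Tachikawa's duality. We solve this problem in the setting of formal series.

Let $G$ be $\Sp(2n)$, $\SO(2n)$ or $\SO(2n+1)$, with torus variables $x=(x_1,\dots,x_n)$, root system $R_G$ and Weyl group $W_G$. Let $X$ be the multiset of weights of the defining representation. It consists of the $x_i^{\pm1}$, together with $1$ for $\SO(2n+1)$. Other letters are capitalized in the same way. Put
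\[
K_G(x)=\Gamma(t)^n\prod_{\alpha\in R_G}\Gamma(tx^\alpha),\qquad
\dd\mu_G=\frac{(p;p)_\infty^n(q;q)_\infty^n}{|W_G|\prod_{\alpha\in R_G}\Gamma(x^\alpha)}
\prod_{i=1}^n\frac{\dd x_i}{2\pi\mathrm{i}x_i},
\]
and
\[
\int_GF=\oint\frac{F(x)}{K_G(x)}\,\dd\mu_G,\qquad
B(x,y)=\prod_{v\in X}\prod_{w\in Y}\Gamma(svw).
\]
In $B(x,y)$ one of the two groups is orthogonal and the other is symplectic. In the language of gauge theory, $\int_G$ gauges the group $G$ and $B$ is the index of a half-bifundamental.

Fix $N\geq2$ and write $\sD=\SO(2N)$ and $\sC=\Sp(2N-2)$. Define
\begin{equation}\label{defi-Q}
Q_1(x,y)=B(x,y),\qquad Q_{k+1}(x,y)=\int Q_k(x,z)B(z,y),
\end{equation}
where the integral is over $z$ and the groups alternate between $\sD$ and $\sC$. Let $\Lambda$ be the set of dominant weights of $\mathrm{Spin}(2N)$. We identify the dominant weights of $\sC$ with $\Lambda_0=\{\lambda\in\Lambda\mid\lambda_N=0\}$.

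In Section~\ref{s-eigen} we construct orthonormal eigenfunctions $P^{\sD}_\lambda$ ($\lambda\in\Lambda$) and $P^{\sC}_\lambda$ ($\lambda\in\Lambda_0$) of elliptic difference operators. At $p=0$ they are multiples of the Macdonald polynomials of types $D_N$ and $C_{N-1}$. Denote $\psi^G_\lambda=K_GP^G_\lambda$ and
\begin{equation}\label{defi-c}
\begin{split}
c^{\sD}_\lambda&=\Gamma(t^N)\prod_{i=1}^{N-1}\Gamma(t^{2i})\cdot P^{\sD}_\lambda(t^{N-1},\dots,t,1),\\
c^{\sC}_\lambda&=\prod_{i=1}^{N-1}\Gamma(t^{2i})\cdot P^{\sC}_\lambda(t^{N-3/2},\dots,t^{3/2},t^{1/2}).
\end{split}
\end{equation}
The next two theorems are identities of power series in $p$ whose coefficients are Laurent series in $s$.

\begin{thm}\label{thm-1}
Let $\xi_\lambda=c^{\sC}_\lambda/c^{\sD}_\lambda$. Then
\begin{equation}\label{e-thm1}
\prod_{i=1}^N\prod_{j=1}^{N-1}\Gamma(sx_i^{\pm}y_j^{\pm})
=\sum_{\lambda\in\Lambda_0}\xi_\lambda\,\psi^{\sD}_\lambda(x)\,\psi^{\sC}_\lambda(y).
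\end{equation}
\end{thm}

\begin{thm}\label{thm-2}
The series
\[
\cT(x,y,z)=\sum_{\lambda\in\Lambda}
\frac{\psi^{\sD}_\lambda(x)\,\psi^{\sD}_\lambda(y)\,\psi^{\sD}_\lambda(z)}{c^{\sD}_\lambda}
\]
converges coefficientwise, and the integral $\int_{\sD}\cT(x,y,z)\cT(z^{-1},u,v)$ over $z$ is symmetric in $x,y,u,v$. Moreover, for torus variables $x,y$ of $\sD$,
\begin{multline}\label{e-thm2}
Q_{2N-2}(x,y)=\int_{\SO(3)}\int_{\Sp(2)}\int_{\SO(5)}\cdots\int_{\Sp(2N-4)}\int_{\SO(2N-1)}
\cT\big(x,y,(z^{(N-1)},1)\big)\\
\times\prod_{j=1}^{N-2}B(z^{(j)},w^{(j)})\,B(z^{(j+1)},w^{(j)}),
\end{multline}
where $z^{(j)}$ and $w^{(j)}$ are the variables of $\SO(2j+1)$ and $\Sp(2j)$ respectively.
\end{thm}

The identity \eqref{e-thm2} is the index form of Tachikawa's duality. For $N=2$ its left-hand side is \eqref{e-A1} in different variables. We extend Theorem~\ref{thm-1} to quivers with two arbitrary tails in Theorem~\ref{thm-tail}, and we deduce a transformation between convergent integrals in Theorem~\ref{thm-tri}. We do not prove that the series $\cT$ converges analytically, or that it has the integer coefficients expected of an index.

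Several of our tools have precedents. The difference operators are due to van Diejen \cite{vD} and Komori and Hikami \cite{KH}. Kernel identities such as Proposition~\ref{prop-kernel} were found by Ruijsenaars \cite{Ruij} and by Komori, Noumi and Shiraishi \cite{KNS}. The perturbative construction of eigenfunctions was carried out in type $A$ by Langmann, Noumi and Shiraishi \cite{LNS}. The integral operator with kernel $B$, and the reduction of an integral by a pair of reciprocal parameters, appear in the work of Rains \cite{Rains}. The $p=0$ case of Theorem~\ref{thm-1} is essentially a limit of his results on biorthogonal functions. For $p\neq0$ our eigenfunctions are not those functions, and we use no explicit formula for them. The only evaluation that we quote is Gustafson's integral \eqref{e-Gus}.

The paper is arranged in the following way. Section~\ref{s-not} fixes our conventions on multisets and formal series. In Section~\ref{s-kernel} we define the difference operators and prove the kernel identity, and in Section~\ref{s-eigen} we construct their eigenfunctions. Section~\ref{s-red} contains a reduction formula for integrals at special parameters. We prove Theorems~\ref{thm-1} and~\ref{thm-2} in Section~\ref{s-proof}. The last section treats the $N=4$ case.

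\section{Multisets and formal series}\label{s-not}

Throughout, $0<q<1$ is fixed and $t=s^2$.

We write multisets of monomials additively, and $AA'$ denotes the multiset of all products. For $A=a_1+\dots+a_m$, let $\wedge^2A=\sum_{i<j}a_ia_j$ and $S^2A=\sum_{i\leq j}a_ia_j$. Then
\begin{equation}\label{e-wedge}
\begin{gathered}
\wedge^2(A+A')=\wedge^2A+AA'+\wedge^2A',\qquad
S^2(A+A')=S^2A+AA'+S^2A',\\
AA=\wedge^2A+S^2A.
\end{gathered}
\end{equation}
Put $\Gamma[A]=\prod_i\Gamma(a_i)$ and $\Gamma[A-A']=\Gamma[A]/\Gamma[A']$. The weights of the adjoint representation form the multiset $\Ad_G=S^2X$ if $G$ is symplectic, and $\Ad_G=\wedge^2X$ if $G$ is orthogonal. Hence $K_G=\Gamma[t\Ad_G]$ and $B(x,y)=\Gamma[sXY]$.

We have
\begin{equation}\label{e-gamma}
\Gamma(z)=\frac{\gamma(z)}{(z;q)_\infty},\qquad
\gamma(z)=\exp\sum_{m\geq1}\frac{p^m(z^m-q^mz^{-m})}{m(1-p^m)(1-q^m)},\qquad
\gamma(1)=\frac1{(p;p)_\infty}.
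\end{equation}
Note that $\gamma(z)$ is a power series in $p$ with Laurent polynomial coefficients. We define $\gamma[A]$ in the same way as $\Gamma[A]$.

Let $\mathcal A$ be the ring of Laurent polynomials in all the torus variables in use. For $\sD$ we allow every monomial in the weight lattice of $\mathrm{Spin}(2N)$. We work in $\mathcal A((s))[[p]]$, that is, we expand first in $p$ and then in $s$. By \eqref{e-gamma}, $\Gamma(z)$ is a unit of this ring whenever the monomial $z$ contains a positive power of $s$. An integral against $\dd\mu_G$ is computed coefficientwise. Each coefficient of the integrand is a Laurent polynomial times $\prod_\alpha(x^\alpha;q)_\infty$, and we take its constant term.

To control infinite sums we use the subring
\[
\mathcal R=\mathcal A[[s,\,ps^{-\kappa}]],
\]
where $\kappa$ is a large integer depending only on $N$. All the factors $\Gamma(z)$ as above that occur in this paper are units of $\mathcal R$, and so are the $\gamma(x^\alpha)$. If $F_i\in\mathcal R$ and $n_i\to\infty$, then $\sum_is^{n_i}F_i$ converges coefficientwise and can be integrated term by term.

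For $G\in\{\sD,\sC\}$, let $\cV_G$ be the complex span of the orbit sums $m_\lambda=\sum_{\mu\in W_G\lambda}x^\mu$. Put $\FF=\CC((s))$. On $\cV_G((s))[[p]]$ we have the symmetric bilinear form
\[
\langle f,g\rangle=\oint f(x)g(x^{-1})K_G(x)\,\dd\mu_G\in\FF[[p]].
\]
At $p=s=0$ its weight is a positive multiple of $\prod_{\alpha>0}|(x^\alpha;q)_\infty|^2$. So the Gram matrix of any finite set of orbit sums is positive definite there.

Let $\rho=(N-1,\dots,1,0)$ for $\sD$ and $\rho=(N-\frac32,\dots,\frac32,\frac12)$ for $\sC$. The \emph{height} of a weight is $\hgt\mu=(\mu,\rho)$. Positive roots have positive height, and only finitely many dominant weights lie below a given height. Finally, we call a Laurent polynomial \emph{even} if it is invariant under all permutations and inversions of the variables and has integer exponents. The value of an even polynomial depends only on the multiset $X$, and we also write it as $f(X)$.

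\section{A kernel identity}\label{s-kernel}

In this section we introduce the difference operators and show that the kernel $B$ intertwines them.

Let $\theta(z)=(z;p)_\infty(p/z;p)_\infty$. Then $\Gamma(qz)=\theta(z)\Gamma(z)$ and $\theta(pz)=-\theta(z)/z$. The residues at $z=b$ of $\dd z/\big(z\theta(z/b)\big)$ and $\dd z/\big(z\theta(b/z)\big)$ are $-(p;p)_\infty^{-2}$ and $(p;p)_\infty^{-2}$ respectively. If $f(pz)=f(z)$, then the residues of $f(z)\,\dd z/z$ modulo $z\mapsto pz$ sum to zero.

For a vector $\nu$ such that all the $(\alpha,\nu)$ are integers, put $\tau_\nu x^\mu=q^{(\mu,\nu)}x^\mu$ and
\[
A_\nu(x)=\prod_{\substack{\alpha\in R_G\\(\alpha,\nu)>0}}\ \prod_{j=0}^{(\alpha,\nu)-1}
\frac{\theta(tq^jx^\alpha)}{\theta(q^jx^\alpha)}.
\]
For $G=\sD$ define
\[
\cD=\sum_{\nu=\pm e_i}A_\nu\tau_\nu,\qquad \cS^{\pm}=\sum_\nu A_\nu\tau_\nu,
\]
where the last sum is over the $\nu\in\{\pm\frac12\}^N$ with an even (for $\cS^+$) or odd (for $\cS^-$) number of minus signs. For $G=\sC$ define
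\[
\cL=\sum_{\nu=\pm e_i}A_\nu\tau_\nu+U(y),
\]
where
\[
U(y)=\frac12\sum_{\epsilon=\pm1}\prod_{w\in Y}\frac{\theta(t\epsilon wq^{-1/2})}{\theta(\epsilon wq^{-1/2})}
+\frac{t^{N-1}}2\sum_{\epsilon=\pm\sqrt p}\ \prod_{w\in Y}\frac{\theta(t\epsilon wq^{-1/2})}{\theta(\epsilon wq^{-1/2})}.
\]
Note that $U$ is a power series in $p$, since it is even in $\sqrt p$. For $\lambda\in\Lambda$ put
\begin{equation}\label{e-eig}
e_\lambda=t^{N-1}\sum_{i=1}^N\big(q^{\lambda_i}t^{N-i}+q^{-\lambda_i}t^{i-N}\big),\qquad
e^{\pm}_\lambda=t^{N(N-1)/4}\sum_\nu q^{(\lambda,\nu)}t^{(\rho,\nu)},
\end{equation}
with $\nu$ ranging as in $\cS^\pm$.

\begin{lem}\label{lem-op}
Let $H=\sum_{k\geq0}p^kH_k$ be one of $\cD$, $\cS^\pm$ and $\cL$. There is a constant $\kappa_1$ such that $H_km_\lambda$ is a linear combination of the $m_\mu$ with $\hgt\mu\leq\hgt\lambda+\kappa_1k$, with coefficients in $t^{-\kappa_1k}\CC[t]$. Up to orbit sums of smaller height, $H_0m_\lambda$ equals $e_\lambda m_\lambda$ for $H=\cD,\cL$ and $e^\pm_\lambda m_\lambda$ for $H=\cS^\pm$.
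\end{lem}
\begin{proof}
The coefficient of $p^k$ in $\big(\theta(z)/(1-z)\big)^{\pm1}$ is a Laurent polynomial of degree at most $k$. Hence $H_km_\lambda$ is a $W_G$-invariant rational function with at most simple poles. They lie on $x^\alpha=1$ and, for $H=\cL$, on $y_i^2=q^{\pm1}$.

To see that the latter poles are absent, it suffices by symmetry to consider $y_1=\epsilon q^{-1/2}\mathrm{e}^{\delta}$ with $\epsilon=\pm1$ and $\delta\to0$. At $\delta=0$ we have $qy_1=1/y_1$, so $\tau_{e_1}m_\lambda=m_\lambda$ there. The singular parts of $A_{e_1}$ and $U$ are those of $1/\theta(\mathrm{e}^{2\delta})$ and $1/\big(2\theta(\mathrm{e}^{-\delta})\big)$, both multiplied by
\[
\frac{\theta(t)\theta(t/q)}{\theta(1/q)}\prod_{j\geq2}
\frac{\theta(t\epsilon y_j^{\pm}q^{-1/2})}{\theta(\epsilon y_j^{\pm}q^{-1/2})}.
\]
These cancel. Therefore the product of $H_km_\lambda$ and the Weyl denominator is an anti-invariant Laurent polynomial, and $H_km_\lambda$ is an invariant Laurent polynomial.

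Now expand the coefficients of $H_0$ in monomials of nonpositive height. These expansions have coefficients in $\CC[t]$. Passing to $H_k$ multiplies them by Laurent polynomials in $x$ and $t$ of degree $O(k)$, and the terms with $\epsilon=\pm\sqrt p$ contribute Laurent polynomials of the same kind. This gives the bounds.

At $p=0$ the part of height zero is $2t^{N-1}$ for $U$, and $t^{n(\nu)}$ for $A_\nu$, where $n(\nu)=\sum_{\alpha>0}\max\{(\alpha,\nu),0\}$. For both groups $n(e_i)=2N-1-i$ and $n(-e_i)=i-1$. For $\nu\in\{\pm\frac12\}^N$ we have $n(\nu)=N(N-1)/4+(\rho,\nu)$. The formulas \eqref{e-eig} follow.
\end{proof}

By Lemma~\ref{lem-op} the operators act on $\cV_G((s))[[p]]$ and on $(\cV_G\otimes\FF)[[p]]$.

\begin{lem}\label{lem-sym}
The operators $\cD$, $\cS^\pm$ and $\cL$ are symmetric with respect to $\langle\,,\rangle$. Moreover, $\cD$ commutes with $\cS^+$ and $\cS^-$.
\end{lem}
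\begin{proof}
Put $\delta(z)=\Gamma(tz)/\Gamma(z)$ and $\Delta=\prod_\alpha\delta(x^\alpha)$. Then
\[
A_\nu\Delta=\prod_{\alpha\in R_G}\delta\big(q^{\max\{(\alpha,\nu),0\}}x^\alpha\big),
\qquad\text{so that}\qquad
\tau_{-\nu}(A_\nu\Delta)=A_{-\nu}\Delta.
\]
Every coefficient of $A_\nu\Delta$ is holomorphic on the whole complex torus. So we may apply $\tau_{-\nu}$ under the integral sign. Since $A_{-\nu}(x)=A_\nu(x^{-1})$, this gives $\langle A_\nu\tau_\nu f,g\rangle=\langle f,A_\nu\tau_\nu g\rangle$. Multiplication by $U$ is symmetric because $U(y^{-1})=U(y)$ and $U$ has no pole on the unit torus.

For the commutation we compare the coefficients of $\tau_\eta$ in $\cD\cS^\pm$ and $\cS^\pm\cD$. After permuting and inverting the variables, there are two cases. Write $a(z)=\theta(tz)/\theta(z)$ and $\omega=(\frac12,\dots,\frac12)$.

If $\eta=\omega+e_1$, both coefficients equal $A_\omega\prod_{j>1}a(x_1/x_j)a(qx_1x_j)$. If $\eta=\omega$, they are $A_\omega$ times
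\[
\sum_{i}\prod_{j\neq i}a(x_i/x_j)\,a\big(x_j/(qx_i)\big)
\qquad\text{and}\qquad
\sum_{i}\prod_{j\neq i}a(x_j/x_i)\,a\big(x_i/(qx_j)\big).
\]
The function $\prod_ja(z/x_j)\,a\big(x_j/(qz)\big)$ is invariant under $z\mapsto pz$. Summing its residues at $z=x_i$ and $z=x_i/q$ shows that the two sums agree.
\end{proof}

The next result is the main tool of this section.

\begin{prop}\label{prop-kernel}
Let $\Phi(x,y)=B(x,y)/\big(K_{\sD}(x)K_{\sC}(y)\big)$. Then $\cD_x\Phi=\cL_y\Phi$.
\end{prop}
\begin{proof}
By $\Gamma(qz)=\theta(z)\Gamma(z)$ we have $\cD_x\Phi/\Phi=\sum_{u\in X}d_u$ and $\cL_y\Phi/\Phi=\sum_{u\in Y}l_u+U$, where
\begin{align*}
d_u&=\prod_{\substack{v\in X\\v\neq u^{\pm1}}}\frac{\theta\big(tv/(qu)\big)}{\theta(uv)}
\prod_{w\in Y}\frac{\theta(suw)}{\theta\big(sw/(qu)\big)},\\
l_u&=\frac{\theta\big(t/(qu^2)\big)\theta\big(t/(q^2u^2)\big)}{\theta(u^2)\theta(qu^2)}
\prod_{\substack{w\in Y\\w\neq u^{\pm1}}}\frac{\theta\big(tw/(qu)\big)}{\theta(uw)}
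\prod_{v\in X}\frac{\theta(suv)}{\theta\big(sv/(qu)\big)}.
\end{align*}
For generic values of the parameters, consider
\[
f(z)=\frac{\theta(z^2)}{\theta\big(t/(qz^2)\big)}
\prod_{v\in X}\frac{\theta\big(tv/(qz)\big)}{\theta(zv)}
\prod_{w\in Y}\frac{\theta(szw)}{\theta\big(sw/(qz)\big)}.
\]
Under $z\mapsto pz$ its three factors are multiplied by $(pq/t)^2$, $(pq/t)^{-2N}$ and $(pq/t)^{2N-2}$. Hence $f(pz)=f(z)$.

We list the residues of $f(z)\,\dd z/z$, divided by $\theta(t/q)/(p;p)_\infty^2$. At $z=u\in X$ we get $-d_u$. At $z=s/(qu)$ with $u\in Y$ we get $l_u$. The remaining poles are $z=\epsilon sq^{-1/2}$ with $\epsilon\in\{\pm1,\pm\sqrt p\}$. Write
\[
\Pi_\epsilon=\prod_{w\in Y}\frac{\theta(t\epsilon wq^{-1/2})}{\theta(\epsilon wq^{-1/2})}.
\]
For $\epsilon=\pm1$ the three factors of $f$ contribute $\frac12$, $1$ and $\Pi_\epsilon$. For $\epsilon=\pm\sqrt p$ they contribute $pq/(2t)$, $\big(t/(pq)\big)^N$ and $(pq)^{N-1}\Pi_\epsilon$. So these four residues add up to $U(y)$. The vanishing of the total sum is the required identity.
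\end{proof}

\section{The eigenfunctions}\label{s-eigen}

In this section we diagonalize the operators order by order in $p$. The estimates in part (3) below are uniform in $\lambda$, which is what the convergence of $\cT$ requires.

\begin{prop}\label{prop-eig}
Let $G\in\{\sD,\sC\}$. There are $P_\lambda=P^G_\lambda\in(\cV_G\otimes\FF)[[p]]$, indexed by the dominant weights, with the following properties.
\begin{enumerate}
\item $P^{\sD}_\lambda$ is an eigenfunction of $\cD$ and $\cS^+$, and $P^{\sC}_\lambda$ is an eigenfunction of $\cL$. The eigenvalues of $\cD$ and $\cL$ reduce to $e_\lambda$ at $p=0$.
\item $\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}$.
\item If $\kappa$ is large enough, then for all $\lambda$ we have $P_\lambda\in\mathcal R$, and $t^{\hgt\lambda}P_\lambda(t^\rho)$ is a unit of $\mathcal R$.
\item If $F\in\cV_G((s))[[p]]$ is orthogonal to every $P_\lambda$, then $F=0$.
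\end{enumerate}
Every joint eigenfunction of the operators in \textup{(1)} is a multiple of some $P_\lambda$.
\end{prop}
\begin{proof}
The polynomial $e_\lambda$ determines $\lambda_1,\dots,\lambda_{N-1}$ and $|\lambda_N|$. Changing the sign of $\lambda_N$ changes $e^+_\lambda$ by
\[
\pm t^{N(N-1)/4}\prod_{i=1}^N(\zeta_i^{1/2}-\zeta_i^{-1/2}),\qquad \zeta_i=q^{\lambda_i}t^{N-i},
\]
which is nonzero if $\lambda_N\neq0$. So we can choose $b\in\CC$ such that the $e_\lambda+be^+_\lambda$ are pairwise distinct. Take $H=\cD+b\cS^+$ for $\sD$ and $H=\cL$ for $\sC$. The diagonal entries $E^0_\lambda$ of $H_0$ are distinct polynomials in $t$ of bounded degree. Hence the order in $s$ of $E^0_\lambda-E^0_\mu$ is at most a constant $\kappa_2$ for all $\lambda\neq\mu$.

By Lemma~\ref{lem-op}, $H_0$ has an eigenfunction $P^0_\lambda$ equal to $m_\lambda$ plus terms of smaller height. By Lemma~\ref{lem-sym} the $P^0_\lambda$ are orthogonal at $p=0$, so $P^0_\lambda$ is orthogonal to all $m_\mu$ of smaller height. The Gram matrix of these $m_\mu$ is invertible over $\CC[[s]]$ by Section~\ref{s-not}. Thus $P^0_\lambda$ has coefficients in $\CC[[s]]$. It follows that the $m_\mu$ and the $P^0_\mu$ with $\hgt\mu\leq d$ span the same $\CC[[s]]$-module $M_d$.

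We look for an eigenfunction $\widetilde P_\lambda=\sum_kp^kP^k_\lambda$ of $H$ with eigenvalue $E_\lambda=\sum_kp^kE^k_\lambda$, such that $P^k_\lambda$ has no $P^0_\lambda$-component for $k\geq1$. The equation at order $p^k$ is
\begin{equation}\label{e-rec}
(H_0-E^0_\lambda)P^k_\lambda=\sum_{j=1}^k(E^j_\lambda-H_j)P^{k-j}_\lambda.
\end{equation}
Its $P^0_\lambda$-component determines $E^k_\lambda$, and the other components determine $P^k_\lambda$. Put $\kappa_3=2\kappa_1+\kappa_2$. We claim that, for $k\geq1$,
\begin{equation}\label{e-bound}
P^k_\lambda\in s^{-\kappa_3k}M_{\hgt\lambda+\kappa_1k},\qquad
E^k_\lambda\in s^{\kappa_2-\kappa_3k}\CC[[s]].
\end{equation}
Indeed, by induction and Lemma~\ref{lem-op}, each $H_jP^{k-j}_\lambda$ lies in $s^{\kappa_2-\kappa_3k}M_{\hgt\lambda+\kappa_1k}$. This gives the bound for $E^k_\lambda$, and then the whole right-hand side of \eqref{e-rec} lies in the same module. Dividing by the $E^0_\mu-E^0_\lambda$ lowers the order by at most $\kappa_2$, which proves the claim.

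The $\widetilde P_\lambda$ are orthogonal, since $H$ is symmetric and the $E_\lambda$ are distinct. By \eqref{e-bound}, $\widetilde P_\lambda\in\mathcal R$ for a large $\kappa$ independent of $\lambda$. The norm $\langle\widetilde P_\lambda,\widetilde P_\lambda\rangle\in\mathcal R$ has a positive constant term. We divide $\widetilde P_\lambda$ by its square root to get $P_\lambda$, which gives (2). Since $t^{\hgt\mu}m_\mu(t^\rho)=1+O(s)$, the bounds \eqref{e-bound} also give (3) once $\kappa\geq\kappa_3+2\kappa_1$.

In (4), suppose $F\neq0$. The lowest coefficient of $F$ in $p$ is orthogonal at $p=0$ to all the $P^0_\lambda$, hence to $\cV_G$. Its lowest coefficient in $s$ is then orthogonal to $\cV_G$ at $p=s=0$. This contradicts positive definiteness.

Finally, an eigenfunction of $H$ is orthogonal to all the $P_\lambda$ but one. By (4) it is a multiple of that one. Since $\cD$ and $\cS^+$ commute with $H$, this proves (1) and the last assertion.
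\end{proof}

Note that $P_\lambda$ is unique up to sign, and that Theorems~\ref{thm-1} and~\ref{thm-2} do not depend on the signs.

\section{A reduction formula}\label{s-red}

In this section we compute integrals with kernel $B$ at special points, where the dimension of the integral drops.

\subsection{Gustafson's integral}

For an even polynomial $f(y_1,\dots,y_n)$ and $a=(a_1,\dots,a_{2n+2})$ with $|a_i|<1$, put
\[
\cG_a[f]=\frac{(q;q)_\infty^n\prod_{i<j}(a_ia_j;q)_\infty}{2^nn!}
\oint f(y)\frac{\prod_{\alpha\in R_{\Sp(2n)}}(y^\alpha;q)_\infty}{\prod_{i,j}(a_iy_j^{\pm};q)_\infty}
\prod_{j=1}^n\frac{\dd y_j}{2\pi\mathrm{i}y_j}.
\]
Gustafson's multivariable Askey--Wilson integral \cite{Gus92,Gus94} states that
\begin{equation}\label{e-Gus}
\cG_a[1]=(a_1a_2\cdots a_{2n+2};q)_\infty.
\end{equation}

\begin{lem}\label{lem-G}
For $d$ large, $\cG_a[f]$ is $(q^da_1\cdots a_{2n+2};q)_\infty$ times a polynomial in $a$. If $n\geq1$, this entire function satisfies
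\begin{equation}\label{e-Gred}
\cG_{(a_1,\dots,a_{2n},u,1/u)}[f]=\cG_{(a_1,\dots,a_{2n})}[f(y_1,\dots,y_{n-1},u)].
\end{equation}
\end{lem}
\begin{proof}
The case $n=0$ is clear, so let $n\geq1$. Write $(z;q)_k=(z;q)_\infty/(zq^k;q)_\infty$. For a vector $k$ of $2n+2$ nonnegative integers with sum $|k|$, put $f_k=\prod_{i,j}(a_iy_j^\pm;q)_{k_i}$. By \eqref{e-Gus} with $a_i\mapsto a_iq^{k_i}$,
\begin{equation}\label{e-Gk}
\cG_a[f_k]=(q^{|k|}a_1\cdots a_{2n+2};q)_\infty\prod_{i<j}(a_ia_j;q)_{k_i+k_j}.
\end{equation}

Let $\phi_\zeta=\prod_j(1-\zeta y_j)(1-\zeta/y_j)$. Then $\zeta^{-n}\phi_\zeta$ is a polynomial of degree $n$ in $\zeta+1/\zeta$, whose coefficients are, up to sign, the elementary symmetric functions of the $y_j+1/y_j$. Hence $f$ is a linear combination of products of the $\phi_\zeta$ with $\zeta\in\CC^*$. Fix a set $I$ of $n+1$ indices and put $b_i=a_iq^{k_i}$. Lagrange interpolation gives
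\[
f_k\phi_\zeta=\sum_{i\in I}f_{k+e_i}\Big(\frac\zeta{b_i}\Big)^n
\prod_{l\in I\setminus\{i\}}\frac{\zeta+1/\zeta-b_l-1/b_l}{b_i+1/b_i-b_l-1/b_l}.
\]
By iterating, $f$ is a combination of the $f_k$ with $k$ supported on $I$. The coefficients are rational functions of the $a_i$ with $i\in I$. Their denominators are products of factors $a_i$, $a_i-q^ja_l$ and $1-q^ja_ia_l$ with $i\neq l$ in $I$.

By \eqref{e-Gk}, the quotient $\cG_a[f]/(q^da_1\cdots a_{2n+2};q)_\infty$ is a rational function with a denominator of this form. It does not depend on $I$, and each of the possible factors is excluded by choosing $I$ without $i$. So it is a polynomial.

For \eqref{e-Gred} choose $I\subseteq\{1,\dots,2n\}$. It then suffices to take $f=f_k$ with $k$ supported on $I$. By \eqref{e-Gk} both sides equal
\[
(q^{|k|}a_1\cdots a_{2n};q)_\infty\prod_{i<j\leq2n}(a_ia_j;q)_{k_i+k_j}\prod_{i\leq2n}(a_iu^\pm;q)_{k_i}.\qedhere
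\]
\end{proof}

\subsection{The elliptic case}

Let $G=\Sp(M)$, or $G=\SO(M)$ with $M\geq3$. Let $a$ be a multiset of $M+2$ parameters in the first case and of $M-2$ parameters in the second. Put $a^{(2)}=\wedge^2a$ in the first case and $a^{(2)}=S^2a$ in the second. For $f$ even, define
\[
\cE^G_a[f]=\frac1{\Gamma[a^{(2)}]}\oint f(x)\,\Gamma[aX]\,\dd\mu_G .
\]

\begin{prop}\label{prop-E}
Each coefficient of $\cE^G_a[f]$ in $p$ is $(q^d\prod_ia_i;q)_\infty$ times a Laurent polynomial in $a$, for some $d$. These continuations satisfy
\begin{align*}
\cE^{\Sp(M+2)}_{a+u+1/u}[f]&=\cE^{\Sp(M)}_a[f(\,\cdot\,,u)],\\
\cE^{\SO(2n+2)}_{a+u+1/u}[f]&=\cE^{\SO(2n)}_a[f(\,\cdot\,,u)],\\
\cE^{\SO(2n)}_{a+1}[f]&=\cE^{\SO(2n-1)}_a[f(\,\cdot\,,1)].
\end{align*}
\end{prop}
\begin{proof}
Let $a^*=a$ for $\Sp(M)$. For $\SO(M)$, obtain $a^*$ by adjoining to $a$ the parameters $-1,\sqrt q,-\sqrt q$, and also $1$ if $M$ is even. We claim that
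\begin{equation}\label{e-EG}
\cE^G_a[f]=\cG_{a^*}\Big[f\cdot\gamma\big[aX-\Ad_G-a^{(2)}\big]\Big].
\end{equation}
By \eqref{e-gamma} it suffices to check this at $p=0$, where it is the definition if $G$ is symplectic. If $G$ is orthogonal, use
\[
(z^2;q)_\infty=(z;q)_\infty(-z;q)_\infty(\sqrt qz;q)_\infty(-\sqrt qz;q)_\infty .
\]
The adjoined parameters remove the long roots of type $C$ when $M$ is even, and replace them by the short roots of type $B$ when $M$ is odd. Their products with the $a_i$ give $(a_i^2;q)_\infty$ and $(a_i^2;q)_\infty/(a_i;q)_\infty$ respectively. Since $(q;q^2)_\infty(-q;q)_\infty=1$, their products with one another give $2$ and $1$ respectively, which accounts for $|W_G|$. The values $\pm1$ are reached from inside the unit disc by dominated convergence. This proves \eqref{e-EG}.

The first assertion now follows from Lemma~\ref{lem-G}. By \eqref{e-wedge}, the argument of $\gamma$ in \eqref{e-EG} does not change when the same multiset is added to both $a$ and $X$. We add $u+1/u$ or $1$ and apply \eqref{e-Gred}. In the last formula the new parameter $1$ is paired with the adjoined parameter $1$.
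\end{proof}

For $g\in\cV_{\sC}$ and $f\in\cV_{\sD}$ define
\begin{equation}\label{defi-B}
(\cB g)(x)=\frac1{K_{\sD}(x)}\oint B(x,y)g(y)\,\dd\mu_{\sC},\qquad
(\cB f)(y)=\frac1{K_{\sC}(y)}\oint B(x,y)f(x)\,\dd\mu_{\sD},
\end{equation}
and extend by linearity. Then $\cB g=\cE^{\sC}_{sX}[g]$, and $\cB f=\cE^{\sD}_{sY}[f]$ if $f$ is even. The product of the parameters is a positive power of $s$ in both cases. So, by Proposition~\ref{prop-E}, every coefficient of $\cB g$ or $\cB f$ in $p$ is an even polynomial over $\FF$. In particular, we may substitute monomials involving $s$ for the variables.

\subsection{Punctures}

Put $[\ell]=s^{\ell-1}+s^{\ell-3}+\dots+s^{1-\ell}$, with $[0]$ empty. A \emph{puncture} is a finite sum
\[
V=\sum_{\ell\geq1}F_\ell\,[\ell],
\]
in which each $F_\ell$ is a sum of weight multisets of defining representations. We call $V$ \emph{orthogonal} if these are representations of orthogonal groups for $\ell$ odd and of symplectic groups for $\ell$ even. We call $V$ \emph{symplectic} in the opposite case. A puncture of $\sD$ is an orthogonal puncture with $2N$ elements, and a puncture of $\sC$ is a symplectic one with $2N-2$ elements. These describe the nilpotent orbits used in \cite{Tach,LPR}.

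Define
\[
a(V)=\sum_\ell s^\ell F_\ell,\qquad V^-=\sum_\ell F_\ell\,[\ell-1],
\qquad\text{so that}\qquad sV=a(V)+V^- .
\]
The puncture $V^-$ has the opposite type. Put $k(\emptyset)=1$ and
\[
k(V)=k(V^-)\cdot
\begin{cases}
\Gamma[\wedge^2a(V)]&\text{if $V$ is orthogonal},\\
\Gamma[S^2a(V)]&\text{if $V$ is symplectic}.
\end{cases}
\]
By the Clebsch--Gordan rule this is the usual factor attached to a puncture: each $\mathfrak{sl}_2$-component of the adjoint representation of spin $j$ and flavour weight $w$ contributes $\Gamma(t^{1+j}w)$. If $V=F_1$, then $k(V)$ is $K_G$ evaluated at $F_1$. For the punctures
\[
V_{\sD}=[2N-1]+[1],\qquad V_{\sC}=[2N-2],
\]
which correspond to the points $t^\rho$, the factors $k(V)$ are the gamma products in \eqref{defi-c}.

Let $V$ be a puncture of $\sD$ or $\sC$ and let $m=\sum_\ell|F_\ell|$. Put $H(V)=\Sp(m-2)$ in the first case and $H(V)=\SO(m+2)$ in the second. In the first case $m$ is even, because $|V^-|=2N-m$ is even. Let $W$ be the weight multiset of the defining representation of $H(V)$ in new variables. Then $V'=W+V^-$ is a puncture of the other one of the groups $\sD$ and $\sC$.

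\begin{prop}\label{prop-step}
For every even $f$ on the group of $V'$,
\begin{equation}\label{e-step}
k(V)\,(\cB f)(V)=\int_{H(V)}\Gamma[sF_1W]\;k(V')\,f(V').
\end{equation}
\end{prop}
\begin{proof}
Write $a=a(V)$ and $H=H(V)$. The value $(\cB f)(V)$ is $\cE[f]$ with the parameters $sV=a+V^-$. The multiset $V^-$ consists of pairs $u+1/u$, together with one further $1$ when $|V^-|$ is odd. The latter occurs only if $V^-$ is orthogonal. Removing these elements by Proposition~\ref{prop-E} gives $(\cB f)(V)=\cE^H_a[f(W+V^-)]$. All the elements of $a$ contain a positive power of $s$, so the last expression is again an integral. Hence
\[
k(V)\,(\cB f)(V)=k(V^-)\oint\Gamma[aW]\,f(V')\,\dd\mu_H .
\]
On the other hand, $a(V')=sW+a(V^-)$, $(V')^-=(V^-)^-$ and $s\,a(V^-)=a-sF_1$. By \eqref{e-wedge},
\[
k(V')=K_H\cdot\Gamma[(a-sF_1)W]\cdot k(V^-).
\]
Combining the two formulas yields \eqref{e-step}.
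\end{proof}

\section{The quiver identities}\label{s-proof}

We first find the action of $\cB$ on the eigenfunctions.

\begin{prop}\label{prop-diag}
For $\lambda\in\Lambda_0$,
\begin{equation}\label{e-diag}
\cB P^{\sC}_\lambda=\xi_\lambda P^{\sD}_\lambda,\qquad
\cB P^{\sD}_\lambda=\xi_\lambda P^{\sC}_\lambda,
\end{equation}
and $P^{\sD}_\lambda$ is even. For $\lambda\in\Lambda\setminus\Lambda_0$ we have $\cB P^{\sD}_\lambda=0$.
\end{prop}
\begin{proof}
Let $b_{\lambda\mu}$ be the scalar product of $\Phi(x,y)$ with $P^{\sD}_\lambda(x)P^{\sC}_\mu(y)$ in both sets of variables. Since $\Phi$ is invariant under $x\mapsto x^{-1}$, \eqref{defi-B} gives
\[
b_{\lambda\mu}=\langle\cB P^{\sC}_\mu,P^{\sD}_\lambda\rangle=\langle P^{\sC}_\mu,\cB P^{\sD}_\lambda\rangle .
\]
By Proposition~\ref{prop-kernel} and Lemma~\ref{lem-sym}, $b_{\lambda\mu}=0$ unless the eigenvalue of $\cD$ on $P^{\sD}_\lambda$ equals that of $\cL$ on $P^{\sC}_\mu$. At $p=0$ this condition reads $e_\lambda=e_\mu$. As $\mu_N=0$, it forces $\lambda=\mu$. By Proposition~\ref{prop-eig}(4) we obtain the last assertion, and also \eqref{e-diag} with $b_{\lambda\lambda}$ in place of $\xi_\lambda$.

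Now take $V=V_{\sD}$ and $f=P^{\sC}_\lambda$ in \eqref{e-step}. The group $H(V)$ is trivial and $V'=V_{\sC}$, so $b_{\lambda\lambda}c^{\sD}_\lambda=c^{\sC}_\lambda$. Thus $b_{\lambda\lambda}=\xi_\lambda$, which is nonzero by Proposition~\ref{prop-eig}(3). Then $P^{\sD}_\lambda=\xi_\lambda^{-1}\cB P^{\sC}_\lambda$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The heights of $\lambda\in\Lambda_0$ for $\sD$ and for $\sC$ differ by $|\lambda|/2$, where $|\lambda|=\sum_i\lambda_i$. By Proposition~\ref{prop-eig}(3) we have $\xi_\lambda\in s^{|\lambda|}\mathcal R$, so the sum in \eqref{e-thm1} converges. Divide both sides by $K_{\sC}(y)$ and take the scalar product with $P^{\sC}_\mu(y)$. By \eqref{e-diag}, both sides give $\xi_\mu\psi^{\sD}_\mu(x)$. The theorem follows from Proposition~\ref{prop-eig}(4).
\end{proof}

Proposition~\ref{prop-eig}(2) can be written as
\begin{equation}\label{e-orth}
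\int_G\psi^G_\lambda(z)\,\psi^G_\mu(z^{-1})=\delta_{\lambda\mu}.
\end{equation}
From now on we omit the superscript of $\psi_\lambda$, since it is determined by the argument. By \eqref{defi-Q}, \eqref{e-thm1} and \eqref{e-orth},
\begin{equation}\label{e-Qk}
Q_k(x,y)=\sum_{\lambda\in\Lambda_0}\xi_\lambda^k\,\psi_\lambda(x)\,\psi_\lambda(y).
\end{equation}

We next attach tails to this chain. Let $V=\sum_{\ell=1}^{r+1}F_\ell[\ell]$ be a puncture of $\sD$ or $\sC$. Put $V_0=V$, $H_i=H(V_{i-1})$ and $V_i=V_{i-1}'$. Let $W_i$ be the weight multiset of $H_i$, with $W_0$ empty. The coefficient of $[1]$ in $V_i$ is $W_i+F_{i+1}$, and $V_r=W_r+F_{r+1}$ does not involve $s$. Define
\[
\Tail_V[F]=\int_{H_1}\cdots\int_{H_r}F(V_r)\prod_{i=1}^r\Gamma\big[s(W_{i-1}+F_i)W_i\big].
\]
For $\lambda\in\Lambda_0$, write $\psi_\lambda(V)=k(V)P_\lambda(V)$. Applying \eqref{e-step} and \eqref{e-diag} $r$ times, we get
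\begin{equation}\label{e-tail}
\Tail_V[\psi_\lambda]=\xi_\lambda^r\,\psi_\lambda(V).
\end{equation}
The sum in \eqref{e-Qk} can be integrated term by term, so \eqref{e-tail} gives the next result.

\begin{thm}\label{thm-tail}
Let $V$ and $\widetilde V$ be punctures of $\sD$ or $\sC$ with tails of lengths $r$ and $\tilde r$. Let $k\geq1$, and suppose that $n=k+r+\tilde r$ is even if the two punctures have the same type and odd otherwise. Applying the two tails to the two arguments of $Q_k$ gives
\[
\Tail_V\Tail_{\widetilde V}[Q_k]
=\sum_{\lambda\in\Lambda_0}\Big(\frac{c^{\sC}_\lambda}{c^{\sD}_\lambda}\Big)^{n}
\psi_\lambda(V)\,\psi_\lambda(\widetilde V).
\]
\end{thm}

The left-hand side is the index of a linear orthosymplectic quiver. The right-hand side is the expression prescribed for a sphere with the punctures $V$ and $\widetilde V$ and $n$ copies of $V_{\sC}$. At $p=0$ it is the formula of \cite{LPR}, written in our normalization.

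\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Proposition~\ref{prop-eig}(3), the term of $\cT$ indexed by $\lambda$ lies in $t^{\hgt\lambda}\mathcal R$. So the series converges and can be integrated term by term. By \eqref{e-orth},
\[
\int_{\sD}\cT(x,y,z)\,\cT(z^{-1},u,v)=\sum_{\lambda\in\Lambda}
\frac{\psi_\lambda(x)\psi_\lambda(y)\psi_\lambda(u)\psi_\lambda(v)}{(c^{\sD}_\lambda)^2},
\]
which is symmetric in $x,y,u,v$.

For \eqref{e-thm2} take $V=V_{\sD}$, so that $r=2N-2$. The groups $H_1,\dots,H_r$ are
\[
\Sp(0),\ \SO(3),\ \Sp(2),\ \SO(5),\ \dots,\ \Sp(2N-4),\ \SO(2N-1),
\]
and $V_r$ corresponds to the point $(z^{(N-1)},1)$. Hence the right-hand side of \eqref{e-thm2} is $\Tail_V$ applied to the third argument of $\cT$. We compute $\Tail_V[\psi_\lambda]$ in three cases.

If $\lambda\in\Lambda_0$, then $\Tail_V[\psi_\lambda]=\xi_\lambda^{2N-2}c^{\sD}_\lambda$ by \eqref{e-tail}.

If the $\lambda_i$ are half-integers, then all the exponents in $P_\lambda$ are half-integers. This is because $\cD$ and $\cS^+$ preserve the cosets of the root lattice. So the constant term in $z^{(N-1)}$ vanishes.

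If the $\lambda_i$ are integers and $\lambda_N\neq0$, let $f$ be the average of $P_\lambda$ and its image under $x_N\mapsto1/x_N$. Then $f$ is even, it agrees with $P_\lambda$ at $x_N=1$, and $\cB f=\cB P_\lambda=0$. By \eqref{e-step} for the puncture $V_{r-1}$, the integral over $\SO(2N-1)$ vanishes.

Therefore the right-hand side of \eqref{e-thm2} equals $\sum_{\lambda\in\Lambda_0}\xi_\lambda^{2N-2}\psi_\lambda(x)\psi_\lambda(y)$. By \eqref{e-Qk} this is $Q_{2N-2}(x,y)$.
\end{proof}

\section{The $N=4$ case}\label{s-tri}

For $N=4$ our results give an identity in which no eigenfunction appears. Let $\sigma$ be an automorphism of the maximal torus of $\mathrm{Spin}(8)$ induced by a symmetry of order three of the Dynkin diagram. For torus variables $x,z$ of $\mathrm{Spin}(8)$, the function
\[
Q_2(x,z)=\int_{\Sp(6)}\prod_{i=1}^4\prod_{j=1}^3\Gamma(sx_i^\pm w_j^\pm)\,\Gamma(sz_i^\pm w_j^\pm)
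\]
is a three-dimensional integral.

\begin{thm}\label{thm-tri}
Suppose $|p|,|q|<1$ and $|pq|<|t|<1$. For $x$ and $y$ in the compact torus of $\mathrm{Spin}(8)$,
\begin{equation}\label{e-tri}
\int_{\mathrm{Spin}(8)}Q_2(x,z)\,Q_2(\sigma z,\sigma y)
=\int_{\mathrm{Spin}(8)}Q_2(y,z)\,Q_2(\sigma z,\sigma x),
\end{equation}
where $z$ is integrated over the compact torus of $\mathrm{Spin}(8)$ with the same weight as in $\int_{\sD}$.
\end{thm}
\begin{proof}
Conjugation by $\sigma$ permutes $\cD$, $\cS^+$ and $\cS^-$ cyclically. By Lemma~\ref{lem-sym} the three operators therefore commute with one another. By the last assertion of Proposition~\ref{prop-eig}, each $P_\lambda$ is an eigenfunction of all three, and then so is $P_\lambda\circ\sigma$. Since $\sigma$ preserves $K_{\sD}$ and $\dd\mu_{\sD}$, it permutes the $\psi_\lambda$ up to signs.

Hence, by \eqref{e-Qk}, both $Q_2(x,z)$ and $Q_2(\sigma x,\sigma z)$ have the form $\sum_\lambda\eta_\lambda\psi_\lambda(x)\psi_\lambda(z)$, with coefficients $\eta_\lambda$ and $\eta'_\lambda$ say. The Weyl group of type $D_4$ contains $-1$. So by \eqref{e-orth} both sides of \eqref{e-tri} equal $\sum_\lambda\eta_\lambda\eta'_\lambda\psi_\lambda(x)\psi_\lambda(y)$ as formal series.

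In the stated region the integrands have no poles on the tori, because $1/\Gamma(tz)=\Gamma\big(pq/(tz)\big)$ and $1/\big(\Gamma(z)\Gamma(1/z)\big)$ is holomorphic on $\CC^*$. Both sides are thus holomorphic there. For $0<q<1$ they have the same expansion, first in $p$ and then in $s$, so they are equal. The general case follows by analytic continuation in $q$.
\end{proof}

\end{document}
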